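# Existence and uniqueness of the focusing solution to the porous medium equation with fractional pressure

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how a vacuum region closes under the porous medium equation with fractional pressure, $\partial_t u=\operatorname{div}(u\nabla(-\Delta)^{-s}u)$. For every dimension $d\ge1$ and every $0<s<1$ we construct a radially nondecreasing self-similar solution whose vacuum is a ball that shrinks to a point in finite time. Scaling does not determine the similarity exponent. We show that exactly one exponent is possible, and that the solution is unique up to scaling. Before the ball closes, the solution has the Hölder exponent $1-s$ of the Barenblatt solutions. At the closing time it is a multiple of $|x|^{\gamma}$, with $0<\gamma<1-s$. Thus focusing causes a loss of regularity in every dimension, including $d=1$.

## 1 Introduction

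We consider the porous medium equation with fractional pressure
$$\partial_t u=\operatorname{div}(u\nabla p),\qquad p=(-\Delta)^{-s}u,\qquad x\in\mathbb R^d,\ t<0, \tag{1.1}$$
and its focusing solutions
$$u(x,t)=(-t)^{(2-2s)\beta-1}\,F\big(|x|/(-t)^{\beta}\big), \tag{1.2}$$
where $d\ge1$, $0<s<1$, $\beta>0$, and $F\not\equiv0$ is nondecreasing and vanishes near the origin. The exponent $\beta$ is one of the unknowns, so (1.1), (1.2) is a nonlinear eigenvalue problem.

Equation (1.1) models the motion of dislocations [7] and flow in porous media with long range interactions [10]. For $s=1/2$ it also describes an insoluble surfactant on a deep viscous fluid [13, 15]. In that setting (1.2) represents the closing of a clean patch of the surface.

For $s=0$, (1.1) is the classical porous medium equation. Its focusing solutions were constructed by Aronson and Graveleau [3] by a phase plane analysis. Angenent and Aronson [1] showed that they describe the closing of radial holes. These solutions lose Lipschitz continuity at the closing time when $d\ge2$, but not when $d=1$.

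For $0<s<1$, weak solutions were constructed by Caffarelli and Vázquez [10], and their Hölder continuity was proved in [9, 11]. The spreading (Barenblatt) solutions are explicit, with profile $(1-|x|^2)_+^{1-s}$ [6, 7]. Much less is known about focusing. When $d=1$ and $s=1/2$ the equation reduces to the complex Burgers equation, and a gap closes with $\beta=3/2$, leaving a cusp $|x|^{1/3}$ [5, 8, 15]. When $d=2$ and $s=1/2$, Escudier, Temprano-Coleto and Stone [13] recently posed the eigenvalue problem and studied the closing numerically. To our knowledge, neither existence nor uniqueness has been proved for any pair $(d,s)\ne(1,1/2)$.

We solve the eigenvalue problem for all $d$ and $s$. There is exactly one admissible $\beta$. It has the form $\beta=1/(2-2s-\gamma)$ with $0<\gamma<1-s$, and $F$ is unique up to scaling (Theorem 7.1).

The equation for $F$ is nonlocal, so no phase plane is available. We obtain existence from a fixed point argument for a truncated kernel. Uniqueness rests on an inequality of Aronson–Bénilan type [2] and on a comparison lemma. That lemma is a stationary, nonlocal counterpart of the intersection comparison in [1], and it uses the sliding idea of Berestycki and Nirenberg [4].

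Section 2 collects properties of the radial operator. A profile is constructed in Section 3, and the regularity of an arbitrary profile is determined in Section 4. Section 5 shows that the pressure is subharmonic. Uniqueness and the bound $\gamma<1-s$ are proved in Section 6. Section 7 returns to the variables $(x,t)$.

## 2 Notation and properties

Throughout,
$$a:=1-s,\qquad \alpha:=2a,\qquad \nu:=d/2,\qquad \mathcal L:=-(-\Delta)^{a}.$$
Radial functions (even functions, if $d=1$) are written as functions of $y=|x|$, of $z=y^2$, or of $v=y^d/d$, as convenient. We write $f\lesssim g$ if $f\le Cg$ for a constant $C$. The fractional integrals are
$$I_+^\theta g(z):=\frac1{\Gamma(\theta)}\int_0^z(z-t)^{\theta-1}g(t)\,dt,\qquad I_-^\theta g(z):=\frac1{\Gamma(\theta)}\int_z^\infty(t-z)^{\theta-1}g(t)\,dt .$$

**The class $\mathcal A$.** Let $\mathcal A$ be the set of nondecreasing functions $U$ on $(0,\infty)$ that vanish near $0$ and satisfy $\int_0^\infty U(y)y^{-1-\alpha}dy<\infty$.

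For $U\in\mathcal A$ the potential $(-\Delta)^{-s}U$ diverges, but $\mathcal LU$ is a well defined distribution. We understand $\nabla(-\Delta)^{-s}U$ as the radial field $\omega(|x|)\,x$ whose divergence is $\mathcal LU$. Thus we associate with $U$ the functions $M$, $E$ and $\omega=\omega[U]$ given by
$$M(y):=\int_0^yU(r)r^{d-1}dr,\qquad E:=\mathcal LU=\partial_v(y^d\omega)=d\omega+y\omega' . \tag{2.1}$$

**Kernels.** Let $r_>:=\max\{y,r\}$ and $t:=(\min\{y,r\}/r_>)^2$. Integrating the kernel $c_{d,a}|x-x'|^{-d-\alpha}$ of $\mathcal L$ over a sphere gives
$$\kappa(y,r)=c\,r_>^{-d-\alpha}\,{}_2F_1(\nu+a,1+a;\nu;t),$$
so that $\mathcal LU(y)=\mathrm{p.v.}\int(U(r)-U(y))\kappa(y,r)r^{d-1}dr$. We also use
$$K(y,r):=c'\,r\,r_>^{-d-2-\alpha}\,{}_2F_1(\nu+1+a,1+a;\nu+1;t),$$
which is $r$ times the kernel $\kappa$ of dimension $d+2$. Both series have positive coefficients. Hence, for $r\ne y$ and $0\le k\le d$,
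$$-\partial_r\kappa(y,r)\quad\text{and}\quad (y\partial_y+k)K(y,r)\quad\text{have the strict sign of } r-y. \tag{2.2}$$

**Powers.** The formula for the fractional Laplacian of a power (see [12]) gives, for $0<\operatorname{Re}q<a$,
$$\mathcal Ly^{2q}=(2q-\alpha+d)\,m(q)\,y^{2q-\alpha},\qquad m(q):=\frac{4^a\,q\,\Gamma(\nu+q)\Gamma(a-q)}{2\,\Gamma(\nu+q+s)\Gamma(1-q)} . \tag{2.3}$$
Therefore $\omega[y^{2q}]=m(q)y^{2q-\alpha}$.

In the variable $\log y$, the map $U\mapsto y^\alpha\omega$ acts on compactly supported functions as the Fourier multiplier $T$ with symbol $m(i\xi/2)$. By Stirling's formula this is a classical symbol, and
$$m(i\xi/2)=i\xi|\xi|^{-2s}\big(1+O(|\xi|^{-1})\big). \tag{2.4}$$
In particular, $U\mapsto E$ and $M\mapsto\omega$ are classical pseudodifferential operators of order $\alpha$ on $(0,\infty)$. In the variable $y$, the first has principal symbol $-|\xi|^\alpha$.

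We need three representations of $\omega$. The second is Bochner's relation [12], and the third is a form of Rubin's factorization of radial Riesz potentials [14].

**Lemma 2.1.** *Let $U\in\mathcal A$.*

*(i) For a.e. $y$,*
$$y^d\omega(y)=\int_0^y\!\!\int_y^\infty\big(U(r)-U(\rho)\big)\kappa(\rho,r)(r\rho)^{d-1}dr\,d\rho .$$

*(ii) $\omega=-(-\Delta_{\mathbb R^{d+2}})^a(M/y^d)$. In particular, off the diagonal the map $M\mapsto\omega$ has the kernel $K$.*

*(iii) In the variable $z$, let $G(z):=\frac1{2\Gamma(s)}\int_0^1(1-\tau)^{s-1}\tau^{\nu-1}U(\tau z)\,d\tau$. Then $G$ is locally absolutely continuous, $G'\ge0$, and*
$$M=I_+^a(z^{\nu-a}G),\qquad \omega=4^aI_-^sG' .$$

**Proof:** For (i), pair $\mathcal LU$ with a radial test function $\varphi$, symmetrize the double integral, and write $\varphi(r)-\varphi(\rho)=\int_\rho^r\varphi'$.

We have $z^{\nu-a}G=\frac12I_+^s(z^{\nu-1}U)$ and $G'=\frac12z^{-\nu-s}I_+^s(z^\nu dU)$. This gives the properties of $G$ and the formula for $M$.

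The right hand sides of the two formulas for $\omega$ map $y^{2q}$ to $m(q)y^{2q-\alpha}$. For (ii) this is (2.3) in dimension $d+2$, and for (iii) it follows from two Beta integrals. Since $y^{2q}=\int_0^\infty2qr^{2q-1}\mathbf 1_{\{y>r\}}dr$, uniqueness for the Mellin transform gives both formulas for the steps $\mathbf 1_{\{y>r\}}$. Integration against $dU(r)$ gives the general case. ∎

By (i), $\omega\ge0$, and $\omega$ is locally bounded away from zero if $U\not\equiv0$. Since $\kappa(\rho,r)\gtrsim y^{1-d}|r-\rho|^{-1-\alpha}$ for $\rho,r\in[y/2,2y]$, (i) also gives
$$y^{-1}\int_{y/2}^{2y}|U(r)-U(y)|\,|r-y|^{-\alpha}dr\lesssim\omega(y). \tag{2.5}$$

Next, take a radially nonincreasing test function $\varphi$ with $\varphi'\le-1$ on $[1,2]$. It satisfies $|\mathcal L\varphi|\lesssim(1+|x|)^{-d-\alpha}$. Pairing (2.1) with $\varphi(\cdot/\rho)$ shows that, for every constant $c$,
$$\bar\omega(\rho):=\int_\rho^{2\rho}\omega\,\frac{dy}y\lesssim\rho^{-\alpha}\int_{\mathbb R^d}\frac{|U(\rho|x|)-c|}{(1+|x|)^{d+\alpha}}\,dx . \tag{2.6}$$
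In particular, $\bar\omega(\rho)\lesssim\int_\rho^\infty Ur^{-1-\alpha}dr$, which tends to $0$ as $\rho\to\infty$.

**Definition: Profile.** A *profile with exponent $\gamma\in\mathbb R$* is a function $U\in\mathcal A$ that vanishes on $(0,1)$, is positive on $(1,\infty)$, and satisfies
$$y^d\,U\,(1-\omega)=\lambda M\quad\text{a.e.},\qquad \lambda:=d+\gamma . \tag{2.7}$$

Any $F\in\mathcal A\setminus\{0\}$ can be written as $F(y)=\beta R^\alpha U(y/R)$, where $R$ is the radius of its vacuum. Put $\gamma=\alpha-1/\beta$. Then (1.2) solves (1.1) in the sense of distributions if and only if
$$yU'-\gamma U=\partial_v(y^d\omega U), \tag{2.8}$$
and one integration turns (2.8) into (2.7). It therefore suffices to classify the profiles.

## 3 Existence of a profile

For an integer $n\ge16$ let
$$J(x):=c_{d,a}\max\{|x|,1/n\}^{-d-\alpha},\qquad j:=\int J,\qquad \mathcal L_nU:=J*U-jU .$$
Define $\omega_n[U]$ by (2.1) with $\mathcal L_n$ in place of $\mathcal L$. The arguments of Section 2 show that $\omega_n[U]\ge0$ for $U\in\mathcal A$, and that (2.6) holds for $\omega_n$ uniformly in $n$. A function on $[1,n]$ is extended by $0$ for $y<1$, and by its value at $n$ for $y>n$.

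**Lemma 3.1.** *There are $\lambda\ge d$ and a Lipschitz nondecreasing function $U\ge d/j$ on $[1,n]$ such that $y^dU(1-\omega_n[U])=\lambda M$ on $[1,n]$.*

**Proof:** Let $\ell(U):=\omega_n[U](1)=\int_0^1(J*U)r^{d-1}dr$. Nonnegative nondecreasing functions on $[1,n]$ with $\ell(U)=1$ are bounded by some $L=L(n)$. Put $\bar\gamma:=2j/\ell(1)$ and $\eta:=d/((\bar\gamma+jL)\ell(1))$. The set
$$\mathcal C:=\{V\in C[1,n]:\ V\text{ nondecreasing},\ V\ge\eta,\ \ell(V)=1\}$$
is closed, bounded and convex, and it contains $1/\ell(1)$.

Given $(V,\gamma)\in\mathcal C\times[0,\bar\gamma]$, let $M_V$ be the mass function (2.1) of $V$, and set
$$g:=\gamma+J*V,\qquad B:=(d+\gamma)M_V/(y^{d-1}V).$$
The function $g$ is Lipschitz. It is nondecreasing, because a convolution of radially nonincreasing functions is radially nonincreasing. As $\ell(V)=1$, we have $\gamma+d\le g\le\gamma+jL$ on $[1,n]$. Also, $B$ is comparable to $y-1$, uniformly in $(V,\gamma)$.

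The equation $Bw'+gw=j$ therefore has exactly one bounded solution on $(1,n]$, namely
$$w(y)=\int_1^y\frac{j}{B(r)}\exp\Big(-\int_r^y\frac gB\Big)dr .$$
This is a weighted mean of $j/g$ over $(1,y)$. Hence $j/g(y)\le w(y)\le j/g(1)$, and so $-C(n)\le w'\le0$. The function $U:=1/w$ is nondecreasing and uniformly Lipschitz, and
$$BU'=(g-jU)U,\qquad (\gamma+d)/j\le U\le(\gamma+jL)/j . \tag{3.1}$$

Map $(V,\gamma)$ to $(U/\ell(U),\gamma')$, where $\gamma'$ is the point of $[0,\bar\gamma]$ nearest to $\gamma+1-\ell(U)$. This map sends $\mathcal C\times[0,\bar\gamma]$ into a compact subset of itself. It is continuous, by the uniqueness of $w$. Schauder's theorem gives a fixed point.

We claim that $\ell(U)=1$ at the fixed point. If $\ell(U)<1$, then $\gamma=\bar\gamma$, and (3.1) gives $\ell(U)\ge2$, a contradiction. If $\ell(U)>1$, then $\gamma=0$ and $g(n)\le jV(n)<jU(n)$, which contradicts $U'\ge0$.

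Thus $U=V$ and $BU'=(\gamma+\mathcal L_nU)U$. With $\lambda=d+\gamma$ it follows that
$$(\lambda M/U)'=y^{d-1}(d-\mathcal L_nU)=\big(y^d(1-\omega_n[U])\big)' .$$
Both differentiated functions vanish at $y=1$, so they are equal. ∎

The next lemma prevents these solutions from tending to zero as $n\to\infty$.

**Lemma 3.2.** *The solutions in Lemma 3.1 satisfy $\int_1^\infty Uy^{-1-\alpha}dy\le C$, $\lambda\le C$ and $U(8)\ge c>0$, with constants independent of $n$.*

**Proof:** The first bound follows from $\ell(U)=1$, and it implies $U\lesssim y^\alpha$. Since $\omega_n\ge0$, the function $M/y^\lambda$ is nondecreasing on $[1,n]$. Moreover $M(2)\ge d/j\gtrsim n^{-\alpha}$. Hence $(n/2)^\lambda\lesssim n^{d+2\alpha}$, and $\lambda$ is bounded. As $U$ is nondecreasing,
$$0\le1-\omega_n\le\lambda(y-1)\quad\text{on }[1,n]. \tag{3.2}$$

For $L\in\{4,8\}$ write $U=\min\{U,U(L)\}+(U-U(L))_+$, and correspondingly $\omega_n=\omega^{\rm in}+\omega^{\rm out}$. Then $\omega^{\rm in}\ge0$, and $\int_1^2\omega^{\rm in}dy\lesssim U(L)$ by (2.6).

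For $|x|\ge1$ we have $\Delta J=c|x|^{-d-\alpha-2}$ with $c>0$. So on $|x|\le L-1$ the function $J*(U-U(L))_+$ has bounded gradient, and its Laplacian is at least $c(U(2L)-U(L))$. Consequently $\omega^{\rm out}$ is nondecreasing and uniformly Lipschitz on $[1,L-1]$, and
$$\omega^{\rm out}(2)-\omega^{\rm out}(1)\ge c\,\big(U(2L)-U(L)\big).$$
Averaging (3.2) over $(1,1+h)$ gives $1-\omega^{\rm out}(1)\lesssim h+U(L)/h$ for $0<h\le1$. Therefore
$$1-\omega^{\rm out}(1)\lesssim U(L)^{1/2}.$$

Take $L=4$. Since $\omega^{\rm out}(2)\le1$, we obtain $U(8)\lesssim U(4)^{1/2}$.

Take $L=8$. On $[1,7]$ we obtain $1-\omega_n\lesssim U(8)^{1/2}$, that is, $yM'/M\gtrsim U(8)^{-1/2}$. Hence
$$U(8)^2\lesssim U(4)\le M(5)\le M(7)\exp\big(-c\,U(8)^{-1/2}\big).$$
As $M(7)\le C$ and $U(8)>0$, this bounds $U(8)$ from below. ∎

**Theorem 3.1.** *For every $d\ge1$ and $0<s<1$ there exists a profile.*

**Proof:** Let $(U_n,\lambda_n)$ be given by Lemma 3.1. By Lemma 3.2 and Helly's theorem, along a subsequence $\lambda_n\to\lambda_0\ge d$ and $U_n\to U\in\mathcal A\setminus\{0\}$ in $L^1_{\rm loc}$. We may also assume that $\int U_n|x|^{-d-\alpha}dx$ converges.

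For a test function $\varphi$, $\mathcal L_n\varphi\to\mathcal L\varphi$ locally uniformly. For large $|x|$,
$$\mathcal L_n\varphi(x)=c_{d,a}|x|^{-d-\alpha}\Big(\int\varphi+O(|x|^{-1})\Big).$$
Hence $\mathcal L_nU_n$ converges in distributions to $\mathcal LU$ plus a constant. It follows that $\omega_n[U_n]\to\omega[U]+\omega_*$ for a constant $\omega_*$. Since $0\le\omega_n\le1$ on $[1,n]$, this convergence is weak-$*$ in $L^\infty$ on bounded subsets of $(1,\infty)$. We may therefore pass to the limit in the equation:
$$y^dU\,(1-\omega_*-\omega[U])=\lambda_0M\quad\text{a.e.}$$

As $M\not\equiv0$, we have $\omega_*<1$. So $U/(1-\omega_*)$ satisfies (2.7) with $\lambda=\lambda_0/(1-\omega_*)$. Finally, the scaling $U\mapsto R^{-\alpha}U(R\,\cdot)$ preserves (2.7), and we use it to make the radius of the vacuum equal to $1$. ∎

## 4 Regularity of a profile

In Sections 4 and 5, $U$ is an arbitrary profile. For $y>1$ put
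$$P:=M/y^\lambda,\qquad \sigma:=yM'/M=y^dU/M .$$
By (2.7),
$$\omega=1-\lambda/\sigma,\qquad P'=y^{-\gamma-1}U\omega>0 . \tag{4.1}$$

### 4.1 Behavior at infinity

**Lemma 4.1.** *We have $0<\gamma<\alpha$, and there is $A>0$ such that*
$$U(y)/y^\gamma\to A,\qquad P(y)\to A/\lambda,\qquad\sigma(y)\to\lambda\qquad\text{as }y\to\infty . \tag{4.2}$$

**Proof:** Monotonicity of $U$ gives $\sigma\ge d$. If $\gamma<0$, then $\omega$ is bounded below by a positive constant, contrary to $\bar\omega\to0$. So $\gamma\ge0$. Since $P$ increases, $U\gtrsim y^\gamma$ for $y\ge2$, and $U\in\mathcal A$ forces $\gamma<\alpha$.

By (4.1),
$$P(2\rho)-P(\rho)\le\rho^{-\gamma}U(2\rho)\,\bar\omega(\rho)\lesssim P(4\rho)\,\bar\omega(\rho).$$
The ratios $q_k:=P(2^{k+1})/P(2^k)\ge1$ therefore satisfy
$$1-1/q_k\le Cq_{k+1}\,\bar\omega(2^k).$$
If $\limsup q_k>1$, this inequality and $\bar\omega\to0$ give, by induction, $q_k\ge8$ for all large $k$. That contradicts $P\lesssim y^\alpha$. Hence $q_k\to1$, and $U\lesssim y^{\gamma+\epsilon}$ for every $\epsilon>0$.

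By (2.6), $\bar\omega(2^k)$ now decays geometrically. So $\sum(q_k-1)<\infty$, and $P$ has a finite limit. The other limits in (4.2) follow from the monotonicity of $U$.

Suppose that $\gamma=0$. Then $d\,(P(\infty)-P(\rho))$ is the mean of the nonincreasing function $A-U$ over the ball of radius $\rho$. So (2.6), with $c=A$, gives $\bar\omega(\rho)\lesssim\rho^{-\alpha}(P(\infty)-P(\rho))$. Hence
$$0<P(\infty)-P(\rho)\le A\sum_{k\ge0}\bar\omega(2^k\rho)\lesssim\rho^{-\alpha}\big(P(\infty)-P(\rho)\big),$$
which is impossible for large $\rho$. ∎

### 4.2 Regularity away from the interface

**Lemma 4.2.** $U\in C^\infty(1,\infty)$.

**Proof:** We work in the variable $\log y>0$. Equation (2.7) reads $y^\alpha\omega+b/U=y^\alpha$, where $b:=\lambda y^{\alpha-d}M$. Locally, $U$ and $b$ lie between positive constants, $b$ is Lipschitz, and $b$ has one more derivative than $U$.

Let $T_0$ be the skew-adjoint part of $T$, and let $\eta$ be a cutoff function. By (2.4), $T-T_0$ and $[T,\eta]$ have order $-2s$. Hence
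$$T_0(\eta U)+\eta b/U=f,\qquad\text{where } f\in H^{q+2s}(\mathbb R)\text{ whenever }U\in H^q_{\rm loc}. \tag{4.3}$$

*Step 1.* Let $\delta_h$ be the difference operator with small step $h$. Then $\delta_h(\eta b/U)=-c_h\,\delta_h(\eta U)+O(h)$, where $c_h:=b/(U\,U(\cdot+h))$ is bounded below near the support of $\eta$. Apply $\delta_h$ to (4.3) and pair with $\delta_h(\eta U)$. The term containing $T_0$ vanishes, and so
$$\|\delta_h(\eta U)\|_{L^2}\lesssim\|\delta_hf\|_{L^2}+|h| .$$
Starting from $q=0$, finitely many repetitions give $U\in H^1_{\rm loc}$.

*Step 2.* Suppose that $U\in H^{q+1}_{\rm loc}$ with $q\ge0$. Put $w:=(\eta U)'$ and $\theta:=\min\{2s,1/4\}$. Differentiating (4.3) gives $T_0w-cw\in H^{q+\theta}$. Here $c=b/U^2$ near the support of $\eta$, extended so that $\inf c>0$ and $c-1\in H^{q+1}$.

Let $S_n$ be the multiplier $\min\{\langle\xi\rangle,n\}^{q+\theta}$, where $\langle\xi\rangle:=(1+\xi^2)^{1/2}$. Then
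$$|S_n(\xi)-S_n(\zeta)|\lesssim\langle\xi-\zeta\rangle^{q+\theta}\langle\zeta\rangle^q,$$
and $\langle\xi\rangle^{q+\theta}\,\widehat{(c-1)}\in L^1$. By Young's inequality, $[S_n,c]w$ is bounded in $L^2$.

Apply $S_n$ to the equation for $w$ and pair with $S_nw$. This bounds $\|S_nw\|_{L^2}$ uniformly in $n$. So $U\in H^{q+1+\theta}_{\rm loc}$, and the lemma follows by iteration. ∎

On $(1,\infty)$, equation (2.8) may now be written as
$$y(1-\omega)U'=(\gamma+E)U . \tag{4.4}$$
In particular, $E\ge-\gamma$ there.

### 4.3 Behavior at the interface

**Lemma 4.3.** *Let $\delta:=\min\{a,s\}/2$. There is $c_0>0$ such that, as $y\downarrow1$,*
$$M=c_0(y-1)^{1+a}+O\big((y-1)^{1+\alpha+\delta}\big),\qquad U=(1+a)c_0(y-1)^a\big(1+O((y-1)^{\delta})\big). \tag{4.5}$$

**Proof:** We use Lemma 2.1(iii) and the variable $z=1+x$. Write $\omega=\omega_1+\omega_2$, where $\omega_1:=4^aI_-^s(G'\mathbf 1_{\{z<3\}})$. Then $\omega_1\ge0$ vanishes for $z>3$, while $\omega_2\ge0$ is smooth and nondecreasing for $z<3$.

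As in (3.2), $0<1-\omega\le\lambda(y-1)$. Therefore
$$\vartheta(t):=\omega_1(1^+)-\omega_1(1+t),\qquad t>0,$$
is bounded and nonnegative, is positive for $t<2$, and is $O(t)$.

For $z\le3$ we have $I_-^a\omega_1=4^a(G(3)-G)$, and $G(1)=0$. Hence
$$4^a\Gamma(a)\,G(1+x)=\int_0^\infty\vartheta(t)\big[(t-x)_+^{a-1}-t^{a-1}\big]dt,$$
where we used that the bracket has integral zero. For $t>2x$ the bracket equals $sxt^{a-2}+O(x^2t^{a-3})$. Splitting the integral at $t=2x$ gives the following rule: a bounded function $\vartheta_0=O(t^{q})$, with $1\le q<2-a$, contributes
$$sx\int_0^\infty\vartheta_0(t)\,t^{a-2}dt+O(x^{q+a}). \tag{4.6}$$

With $q=1$ we obtain $G(1+x)=g_0x+O(x^{1+a})$, where $g_0>0$. Applying $I_+^a$ to $z^{\nu-a}G$ gives
$$M=c_0(y-1)^{1+a}+O\big((y-1)^{1+\alpha}\big),\qquad c_0>0 .$$
As $U$ is monotone, it lies between the backward and forward difference quotients of $M$ with respect to $v$. The step $(y-1)^{1+a/2}$ yields the stated expansion of $U$.

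Now (2.7) gives $1-\omega=\frac{\lambda}{1+a}(y-1)+O((y-1)^{1+\delta})$. So $\vartheta(t)=c\,te^{-t}+O(t^{1+\delta})$. The first term contributes a smooth function of $x\ge0$, and (4.6) applies to the second with $q=1+\delta$. Thus $G(1+x)=g_0x+O(x^{1+a+\delta})$, which gives the expansion of $M$. ∎

## 5 Subharmonicity of the pressure

In this section we improve the bound $E\ge-\gamma$ to $E\ge0$. We begin with a commutator inequality for monotone functions.

**Lemma 5.1.** *If $V\in\mathcal A$ is smooth near $y$, then at that point*
$$\mathcal L\partial_vV-\partial_v\mathcal LV+(d-1)\alpha\,y^{-d}\mathcal LV\ge0 .$$

**Proof:** In the variable $v$, the principal symbol of $\mathcal L$ is $-y^{(d-1)\alpha}|\xi|^\alpha$. The terms of order $\alpha$ in the stated expression therefore cancel, and it is an operator of order $\alpha-2<0$ applied to $dV$. Such an operator has a locally integrable kernel. So the expression equals $\int S(y,r)\,dV(r)$, where for $r\ne y$
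$$S=-\big(y^{1-d}\partial_y+r^{1-d}\partial_r\big)Z+(d-1)\alpha\,y^{-d}Z,\qquad Z(y,r):=\mathcal L\mathbf 1_{(r,\infty)}(y).$$

It remains to show that $S\ge0$. If $d=1$, then $Z$ is a positive multiple of $\operatorname{sgn}(r-y)|r-y|^{-\alpha}+(r+y)^{-\alpha}$, and $S>0$. Let $d\ge2$, so that $\nu\ge1$. We compute $Z$ by integrating the series for $\kappa$.

*Case 1: $y<r$.* Here $Z=c\,r^{-\alpha}H(t)$, with $c>0$, $t=y^2/r^2$ and $H={}_2F_1(\nu+a,a;\nu;\cdot)$. Then $S$ is a positive multiple of
$$a(t^\nu+2\nu-1)H-t(1-t^\nu)H' .$$
The ratio of the $n$th Taylor coefficients of $(1-t)H'$ and $H$ is $a+a\frac{n+a}{n+\nu}\le2a$. So $(1-t)H'\le2aH$. Moreover,
$$\frac{2t(1-t^\nu)}{1-t}=2t^\nu+\frac{2t(1-t^{\nu-1})}{1-t}\le2t^\nu+2(\nu-1)\le t^\nu+2\nu-1 .$$
Hence $S\ge0$.

*Case 2: $y>r$.* Here $Z=-c\,y^{-\alpha}t^\nu H(t)$, with $c>0$, $t=r^2/y^2$ and $H={}_2F_1(\nu+a,1+a;\nu+1;\cdot)$. Then $S$ is a positive multiple of
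$$\nu(t^{-\nu}-1-2a)H+t(t^{-\nu}-1)H' .$$
The ratio of coefficients is now $1+a-(1-a)\frac{n+1+a}{n+1+\nu}\ge2a$. So $(1-t)H'\ge2aH$. Bernoulli's inequality gives $t(t^{-\nu}-1)\ge\nu(1-t)$. Hence $S\ge0$. ∎

**Theorem 5.1.** *Every profile satisfies $E\ge0$ on $(1,\infty)$.*

**Proof:** *Step 1: an identity for $E$.* Fix $y_0>1$, and use the subscript $0$ for values at $y_0$. For $y>1$ write
$$y^d\omega=E_0v+D+\Psi,\qquad D:=y_0^d(\omega_0-E_0/d),\qquad\Psi:=\int_{v_0}^v(E-E_0)\,dv .$$
Insert this in (2.8), apply $\mathcal L$, and use $\mathcal L(yU')=yE'+\alpha E$. At $y_0$ we obtain
$$y(1-\omega)E'+(\alpha-\gamma)E=\Big(1+\frac\alpha d\Big)E^2+D\big(\mathcal L\partial_vU-\partial_vE\big)-\mathrm{p.v.}\!\int_1^\infty U\Psi\,\partial_r\kappa(y_0,r)\,dr . \tag{5.1}$$
The last term, with its sign, is $\mathcal L\partial_v(U\Psi)$ after an integration by parts. This is legitimate because $U\Psi$ vanishes to second order at $y_0$ and is $O(r^{d+\gamma})$ at infinity.

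*Step 2: a penalty function.* Let $v_1:=1/d$ be the value of $v$ at the interface. Fix a smooth $\psi\ge0$ on $(1,\infty)$ that equals $-\log(v-v_1)$ near $y=1$ and equals $\log y$ for large $y$. Then $y(1-\omega)\psi'$ is bounded. With $\Psi_1:=\int_{v_0}^v(\psi-\psi_0)\,dv$, we claim that
$$Q(y_0):=\mathrm{p.v.}\int_1^\infty U\Psi_1\,\partial_r\kappa(y_0,r)\,dr\ge-C\qquad\text{for all }y_0>1 . \tag{5.2}$$

On compact subsets of $(1,\infty)$ this follows from Lemma 4.2.

For large $y_0$, write $U=U_0+(U-U_0)$ on $[y_0/2,2y_0]$. On this interval $|\Psi_1\partial_r\kappa|\lesssim y_0^{-1}|r-y_0|^{-\alpha}$. By (2.5), $U-U_0$ contributes $O(\omega_0)=O(1)$. By scaling, the remaining terms are $O(y_0^{\gamma-\alpha})$.

Finally, let $x:=v_0-v_1\to0$, and write $v=v_1+xt$. Near the interface $\Psi_1=-x(t\log t-t+1)$, and
$$\partial_v\kappa=-c(y_0)\operatorname{sgn}(v-v_0)|v-v_0|^{-2-\alpha}+O(|v-v_0|^{-1-\alpha}),$$
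where $c$ is positive and continuous. Using (4.5), we find for a fixed small $\epsilon_0$ that
$$Q=c(y_0)\,x^{-a}\ \mathrm{p.v.}\!\int_0^{\epsilon_0/x}\frac{U}{x^a}\,\phi(t)\,dt+O(|\log x|),\qquad\phi(t):=\operatorname{sgn}(t-1)\frac{t\log t-t+1}{|t-1|^{2+\alpha}} .$$

The function $U/x^a$ is nondecreasing in $t$, and it tends to a positive multiple of $t^a$, uniformly on bounded sets. Since $(U-U_0)\phi\ge0$, the interval $|t-1|<\theta$ contributes at least $-C\theta^{2-\alpha}$ to the integral. For $t<1-\theta$ we use dominated convergence, and for $t>1+\theta$ Fatou's lemma. Letting $\theta\to0$, the lower limit of $x^aQ$ is at least a positive multiple of
$$\mathrm{p.v.}\int_0^\infty t^a\phi(t)\,dt=\int_0^1t^{a-1}\,\frac{(1+t^2)\log(1/t)-(1-t^2)}{(1-t)^{2+\alpha}}\,dt .$$
Here we substituted $1/t$ for $t$ on $(1,\infty)$. The last integrand is positive, because $\xi>\tanh\xi$ for $\xi=\log(1/t)$. This proves (5.2).

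*Step 3: the minimum principle.* Suppose that $\inf E<0$. Since $E\ge-\gamma$, for each $\epsilon>0$ the function $E+\epsilon\psi$ has a minimum point $y_0$, and $E_0\to\inf E$ as $\epsilon\to0$.

For small $\epsilon$ we have $E_0<0$. Then $D>0$, and Lemma 5.1 gives $\mathcal L\partial_vU-\partial_vE\ge0$ at $y_0$. Also, $\Psi+\epsilon\Psi_1$ is nonpositive to the left of $y_0$ and nonnegative to the right. By (2.2) and (5.2), the last term of (5.1) is at least $\epsilon Q\ge-C\epsilon$.

Since $E'=-\epsilon\psi'$ at $y_0$, (5.1) gives $(\alpha-\gamma)E_0\ge-C\epsilon$. Letting $\epsilon\to0$ contradicts $\inf E<0$. ∎

**Corollary 5.1.** *On $(1,\infty)$ we have $y\omega'/\omega\ge-d$, and $\sigma P$ is nondecreasing.*

**Proof:** The first statement is $E\ge0$. By (4.1), $y(\log\sigma P)'=(y\omega'+\lambda\omega)/(1-\omega)\ge0$. ∎

## 6 Uniqueness of the profile and a bound for its exponent

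We compare a profile with functions that satisfy (2.7) up to a monotone factor. The subscript $1$ marks quantities associated with $U_1$.

**Definition: Comparison function.** A *comparison function with exponent $\gamma_1\in(0,\alpha)$* is a function $U_1\in\mathcal A$ with the following properties, where $\lambda_1:=d+\gamma_1$.

- It vanishes on $(0,1)$, and is positive and smooth on $(1,\infty)$.
- $U_1/y^{\gamma_1}$ has a finite positive limit at infinity, and (4.5) holds with a constant $c_1>0$.
- $\omega_1=h\,(1-\lambda_1/\sigma_1)$ on $(1,\infty)$, where $h\in C^1[1,\infty)$ is positive and nondecreasing.

By Section 4, every profile is a comparison function with $h=1$.

**Lemma 6.1.** *Let $U$ be a profile, and let $U_1$ be a comparison function with $\gamma_1\le\gamma$. Put $P_1:=M_1/y^{\lambda}$ and*
$$\mu:=\sup\Big\{\frac{P_1(y_1)}{P(y_2)}:\ y_1,y_2>1,\ \sigma_1(y_1)\ge\sigma(y_2)\Big\} .$$
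*Then $\gamma_1=\gamma$ and*
$$\frac{c_1}{c_0}\le\mu=\lim_{y\to\infty}\frac{M_1}{M}.$$
*If $\mu=c_1/c_0$, then $M_1=\mu M$.*

**Proof:** *Step 1: a differential inequality.* Both $\sigma$ and $\sigma_1$ are asymptotic to $(1+a)/(y-1)$ at the interface, and are bounded away from it. Pairs close to $(1,1)$ show that $\mu\ge c_1/c_0$.

Take a maximizing sequence that converges to $(y_1^*,y_2^*)\in[1,\infty]^2$. If $y_2^*=1$, the constraint forces $y_1^*=1$ and $\limsup\,(y_1-1)/(y_2-1)\le1$, so that $\mu=c_1/c_0$. If $y_2^*>1$, then $\mu$ is finite because $P_1$ is bounded, and $y_1^*>1$ because $\mu>0$.

For arbitrary $y_1,y_2>1$ put $\varrho:=P_1(y_1)/(\mu P(y_2))$. We claim that
$$\sigma_1(y_1)\le\sigma(y_2)\max\{1,1/\varrho\} . \tag{6.1}$$
For $\varrho>1$ this follows from the definition of $\mu$. For $\varrho\le1$, take $0<\varrho'<\varrho$ and choose $y'<y_2$ with $P(y')=\varrho'P(y_2)$. The definition of $\mu$ and Corollary 5.1 give $\sigma_1(y_1)<\sigma(y')\le\sigma(y_2)/\varrho'$. This proves (6.1), which extends to $y_2=\infty$ by continuity.

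For $b>0$ let $M_b(y):=\mu b^\lambda M(y/b)$. Along the line $y_2=y_1/b$ we have $\varrho=M_1/M_b$, and (6.1) becomes
$$y\varrho'\le\sigma(y/b)\,(1-\varrho)_+,\qquad y>\max\{1,b\} . \tag{6.2}$$
By Gronwall's inequality, each of the conditions $\varrho<1$ and $\varrho\le1$ persists as $y$ increases.

*Step 2: contact at the interface.* Suppose that $\mu=c_1/c_0$, and take $b=1$. Then $\varrho\to1$ as $y\downarrow1$, and (6.2) gives $N:=\mu M-M_1\ge0$. By (4.5), $N=O((y-1)^{1+\alpha+\delta})$. So the integrals
$$N_i:=\int_1^\infty\partial_y^iK(1,r)\,N(r)\,dr,\qquad i=0,1,$$
converge.

Let $\varphi\in C_c^\infty(0,1)$, and apply the adjoint of $M\mapsto\omega$ to $\epsilon^{-1}\varphi((y-1)/\epsilon)$. The result is $O(\epsilon^{-1-\alpha})$ for $1\le r\le1+2\epsilon$. For $r>1+2\epsilon$ we expand $K$ about $y=1$. The remainder is $O(\epsilon^2(r-1)^{-3-\alpha})$ for bounded $r$, and $O(\epsilon^2r^{-d-1-\alpha})$ for large $r$. Integration against $N$ gives
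$$\int\varphi(t)\,(\mu\omega-\omega_1)(1+\epsilon t)\,dt=N_0\int\varphi+\epsilon N_1\int t\varphi+O(\epsilon^{1+\delta}).$$

We compare this with the expansions of $\omega$ and $\omega_1$ that follow from (4.5), and find
$$N_0=\mu-h(1),\qquad N_1=-\frac{\mu\lambda-h(1)\lambda_1}{1+a}-h'(1).$$
Since $K>0$, we have $\mu\ge h(1)$, and hence $N_1\le0$. But $\partial_yK(1,r)>0$ for $r>1$. Therefore $N\equiv0$, and all the conclusions hold. In particular, this settles the case $y_2^*=1$.

*Step 3: contact at finite points.* Suppose that $y_1^*,y_2^*\in(1,\infty)$, and take $b=y_1^*/y_2^*$. Then $\varrho(y_1^*)=1$. By (6.2), $\varrho\ge1$ to the left of $y_1^*$ and $\varrho\le1$ to the right. It follows that $b\ge1$, since otherwise $\varrho\to0$ as $y\downarrow1$. Thus $N:=M_b-M_1$ satisfies
$$N\le0\ \text{ on }(0,y_1^*),\qquad N\ge0\ \text{ on }(y_1^*,\infty).$$

The constraint $\sigma_1(y_1^*)\ge\sigma(y_2^*)$ says that $\varrho'(y_1^*)\ge0$. Together with the sign change, this gives $\varrho'=\varrho''=0$ at $y_1^*$. So $N$ vanishes there to third order, and
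$$\sigma_1(y_1^*)=\sigma(y_2^*)=:\sigma_*,\qquad (y\sigma_1')(y_1^*)=(y\sigma')(y_2^*)=:-\tau .$$
By the definition of $\mu$, $\sigma(y)>\sigma_*$ for $1<y<y_2^*$. Hence $\tau\ge0$. Put
$$k:=\frac{\lambda\tau}{\sigma_*(\sigma_*-\lambda)}=-\frac{y\omega'}{\omega}(y_2^*).$$
Corollary 5.1 shows that $0\le k\le d$. Since $\lambda_1\le\lambda$ and $h'\ge0$,
$$\frac{y\omega_1'}{\omega_1}(y_1^*)\ge-\frac{\lambda_1\tau}{\sigma_*(\sigma_*-\lambda_1)}\ge-k .$$

The image of $M_b$ under $M\mapsto\omega$ is a multiple of $\omega(y/b)$, and $y\partial_y+k$ annihilates this function at $y_1^*$. The operator $M\mapsto(y\partial_y+k)\omega$ has order $1+\alpha<3$. As $N$ vanishes to third order, the value of this operator on $N$ at $y_1^*$ is given by its kernel. Therefore
$$\int_0^\infty(y\partial_y+k)K(y_1^*,r)\,N(r)\,dr=-(y\omega_1'+k\omega_1)(y_1^*)\le0 .$$
By (2.2) the integrand is positive wherever $N\ne0$. So $N\equiv0$. This forces $b=1$ and $M_1=\mu M$, and the conclusions follow.

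*Step 4: contact at infinity.* Suppose that $y_1^*<\infty$ and $y_2^*=\infty$. By (6.1), the function $\varrho(y)=P_1(y)/(\mu P(\infty))$ satisfies $y\varrho'\le\lambda(1-\varrho)_+$. It starts from $0$, so it remains below $1$. This contradicts $\varrho(y_1^*)=1$.

The only remaining case is $y_1^*=\infty$. Along the maximizing sequence,
$$\lambda<\sigma(y_2)\le\sigma_1(y_1)\to\lambda_1\le\lambda .$$
Hence $\lambda_1=\lambda$, $y_2^*=\infty$, and $\mu=\lim_{y\to\infty}M_1/M$. ∎

**Theorem 6.1.** *There is only one profile, and in particular only one exponent $\gamma=\gamma(d,s)$. The functions $\sigma$ and $\omega$ of this profile are strictly decreasing on $(1,\infty)$.*

**Proof:** Let $U_1$ and $U$ be profiles with $\gamma_1\le\gamma$. Lemma 6.1 gives $\gamma_1=\gamma$ and $c_1/c_0\le\lim M_1/M$. Exchanging the two profiles gives the reverse inequality. So $\mu=c_1/c_0$, and $M_1=\mu M$. Since $\omega_1(1^+)=\omega(1^+)=1$, we conclude that $\mu=1$ and $U_1=U$.

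Now take $U_1=U$, so that $\mu=1$. Then $\sigma(y_1)\ge\sigma(y_2)$ implies $P(y_1)\le P(y_2)$, that is, $y_1\le y_2$. Hence $\sigma$ is strictly decreasing, and by (4.1) so is $\omega$. ∎

**Theorem 6.2.** $\gamma(d,s)<1-s$.

**Proof:** By Lemma 6.1, it suffices to construct a comparison function with exponent $\gamma_1<a$. Take $\gamma_1<a$ close to $a$, put $k:=\alpha-\gamma_1>\gamma_1$, and define
$$G_1(z):=\big(z^{\gamma_1/2}-z^{(\gamma_1-k)/2}\big)\mathbf 1_{\{z>1\}},\qquad M_1:=I_+^a(z^{\nu-a}G_1).$$
In the integral substitute $t=\tau z$ and $X=\tau^{k/2}$, and write $x:=y^{-k}$. This gives
$$M_1=y^{\lambda_1}\Phi(x),\qquad\Phi(x):=\int_x^1(X-x)f(X)\,dX,$$
where $f(X)$ is a positive multiple of $\tau^{\nu+1-a+\gamma_1/2-k}(1-\tau)^{a-1}$. As $\gamma_1\uparrow a$, the exponent of $\tau$ tends to $\nu+1-3a/2>0$. So we may assume that $f$ is increasing.

The density is $U_1=y^{\gamma_1}(\lambda_1\Phi+kx|\Phi'|)$. It increases with $y$ because $\lambda_1>k$, and so $U_1\in\mathcal A$. The limit of $U_1/y^{\gamma_1}$ at infinity is $\lambda_1\Phi(0)>0$. Near $x=1$, $\Phi$ is $(1-x)^{1+a}$ times a smooth positive function. Hence (4.5) holds.

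Let $\chi:=\Phi/|\Phi'|$. This function is smooth on $(0,1]$ and satisfies $0\le\chi\le1$, and
$$1-\frac{\lambda_1}{\sigma_1}=\frac{kx}{\lambda_1\chi+kx}.$$
Since $f=\Phi''$ increases, $f\Phi\le\int_x^1f|\Phi'|=\frac12(\Phi')^2$. Therefore
$$\chi'=-1+f\Phi/(\Phi')^2\le-\tfrac12 .$$

On the other hand, Lemma 2.1(iii) gives $\omega_1=A_1x+A_2x^2$ for $y>1$, where
$$A_1=4^a\,\frac{\gamma_1}2\,\frac{\Gamma(k/2)}{\Gamma(s+k/2)},\qquad A_2=4^a\,\frac{k-\gamma_1}2\,\frac{\Gamma(k)}{\Gamma(s+k)} .$$
Thus $h=(A_1+A_2x)(\lambda_1\chi+kx)/k>0$. As $\gamma_1\uparrow a$, we have $\lambda_1/2-k\to(d-a)/2>0$ and $A_2\to0$, while $A_1$ has a positive limit. So, for $\gamma_1$ close to $a$,
$$k\,\frac{dh}{dx}\le A_2(\lambda_1+k)-A_1\Big(\frac{\lambda_1}2-k\Big)<0 .$$
Hence $h$ increases with $y$, and $U_1$ is a comparison function. ∎

## 7 The focusing solution and its regularity

Let $U$ be the profile, $\gamma=\gamma(d,s)$ its exponent, and $A$ the constant in (4.2).

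**Theorem 7.1.** *Let $d\ge1$ and $0<s<1$. Equation (1.1) has a distributional solution of the form (1.2), with $F\in\mathcal A\setminus\{0\}$, for exactly one $\beta>0$. This value is*
$$\beta=\frac1{2-2s-\gamma},\qquad\text{where }\ 0<\gamma<1-s,$$
*and the solutions are*
$$u(x,t)=\beta R^{2-2s}(-t)^{\beta\gamma}\,U\Big(\frac{|x|}{R(-t)^\beta}\Big),\qquad R>0 .$$
*They have the following properties.*

*(i) For $t<0$, $u(\cdot,t)$ vanishes exactly on the ball $|x|\le R(-t)^\beta$ and is smooth outside it. It belongs to $C^{1-s}_{\rm loc}(\mathbb R^d)$, and this exponent is sharp.*

*(ii) As $t\uparrow0$, $u(x,t)\to\beta AR^{2-2s-\gamma}|x|^\gamma$ locally uniformly.*

*(iii) The $C^\gamma(\mathbb R^d)$ seminorm of $u(\cdot,t)$ is finite and independent of $t$. For $\gamma<\theta\le1-s$, its $C^\theta$ seminorm on any neighborhood of the origin tends to infinity as $t\uparrow0$.*

**Proof:** The classification follows from (2.8), Lemma 4.1, and Theorems 3.1, 6.1 and 6.2.

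Since $\omega$ decreases from $1$, we have $E\le d$. So (4.4) and (4.1) give $0\le U'\le\sigma U/y$. By (4.5) and (4.2), $U'\lesssim(y-1)^{a-1}$ near the interface, and $U'\lesssim y^{\gamma-1}$ for large $y$. With Lemmas 4.2 and 4.3, this proves (i). It also shows that the $C^\gamma$ seminorm of $U$ is finite.

Statement (ii) follows from (4.2). The first part of (iii) follows by scaling, and the second part follows from (ii). ∎

**Remarks.**

1. For $d=1$ and $s=1/2$, uniqueness identifies $U$ with the known explicit solution [8, 15]. In our normalization it is $U=\sqrt3\sinh\phi$ with $y=\cosh3\phi$, $\phi\ge0$. Thus $\gamma(1,1/2)=1/3$.

2. For $d=2$ and $s=1/2$, Theorem 7.1 gives existence and uniqueness of the monotone self-similar closing of a circular hole, the situation studied numerically in [13]. It also gives $1<\beta<2$.

3. Uniqueness has been proved among radially nondecreasing profiles. We have not shown that the focusing solution attracts other solutions with a hole, as it does for radial solutions when $s=0$ [1]. Nor have we shown that every solution of (1.1) is Hölder continuous with exponent $\gamma(d,s)$.
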